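# Iterated logarithm fluctuations of return probabilities on induced components of the uniform spanning forest

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be the subgraph of $\mathbb Z^d$ induced by the tree of the origin in the uniform spanning forest, and let $p_{2n}$ be the quenched return probability of simple random walk on $H$. Li, Liu and Peres found the order $a(n)$ that $p_{2n}$ has with high probability at each fixed time. They asked whether, for $d\ge8$, the ratio $p_{2n}/a(n)$ almost surely stays bounded away from zero and infinity. We show that both bounds fail in every dimension $d\ge7$. Almost surely, the ratio exceeds a positive power of $\log\log n$ infinitely often, and it falls below the reciprocal of that power infinitely often. The main tool is a Harris–FKG inequality: given the ray of the origin, the vertex set of its tree is positively associated.

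## 1. Introduction

The heat kernel of a critical random graph can have a definite order at each fixed time and yet leave that order along a random sequence of times. Fluctuations of iterated logarithm size are known for critical branching trees [BK] and for the uniform spanning tree in dimensions two [BCK] and three [SW]. See [FHK] for recent results on other random graphs.

In this paper we consider the uniform spanning forest of $\mathbb Z^d$ in high dimensions. Let $H$ consist of the vertices of the tree containing the origin, together with all lattice edges between them. The added edges create cycles on every scale. Thus resistance in $H$ cannot be read off from the tree, and the walk on $H$ can behave differently from the walk on the tree studied in [Hu].

We first recall what is known. Lyons, Peres and Sun [LPS] introduced $H$ and proved that it is recurrent for $d\ge8$. Li, Liu and Peres [LLP] showed that it is transient for $d=5$ and recurrent for $d\ge6$. They also determined the order of the return probability $p_{2n}$. For $d\ge7$ put

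$$
a(t):=\begin{cases} t^{-4/5},& d=7,\\ (t\log(t+2))^{-2/3},& d=8,\\ t^{-2/3},& d\ge9.\end{cases}\tag{1.1}
$$

By [LLP, Theorem 1.2], for every $\varepsilon>0$ there is $K>1$ such that

$$
\mathbb P\big(K^{-1}a(n)\le p_{2n}\le Ka(n)\big)\ge1-\varepsilon\quad\text{for all large }n.\tag{1.2}
$$

In dimensions five, six and seven they proved that $p_{2n}$, divided by its typical order, is almost surely unbounded. Their proof tilts the first walk in Wilson's algorithm, and they point out that this does not suffice in dimension eight. Question 4 in [LLP, Section 6] asks whether, for $d\ge8$, $p_{2n}$ eventually stays between two positive random multiples of $a(n)$.

We answer this question in the negative, and we obtain fluctuations in both directions with an iterated logarithm rate. See Theorem 2.1. The upward fluctuations are new for $d\ge8$, and the rate is new for $d=7$. The downward fluctuations are new for all $d\ge7$.

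As usual in this subject (see [BJKS]), we control the heat kernel through volume and resistance. A fluctuation needs a scale at which the volume is atypical while the resistance is typical. The difficulty is that atypical volume is very unlikely, whereas the resistance estimates of [LLP] that we use hold only with a fixed probability. A union bound therefore cannot combine the two.

We combine them with a correlation inequality, Theorem 2.4. It also produces the atypical volumes. We divide a box into small cubes and use positive association to make all of the cubes sparse, or all of them dense, at the same time.

**Notations.** We write $o$ for the origin, $|x|$ for the supremum norm, $Q_R(x):=\{y\in\mathbb Z^d:|y-x|\le R\}$ and $Q_R:=Q_R(o)$. The cardinality of a set $A$ is $|A|$. The letters $c,C$ denote positive constants that depend only on $d$ and may change from line to line. The relation $f\simeq g$ means $cg\le f\le Cg$. The Green function of simple random walk on $\mathbb Z^d$ is $G$, so that $G(x,y)\le C(1+|x-y|)^{2-d}$.

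## 2. Settings and main results

### 2.1. Settings

We assume $d\ge7$ unless stated otherwise. Let $F$ be the wired uniform spanning forest of $\mathbb Z^d$, with law $\mathbb P$. Almost surely each tree of $F$ is infinite and has one end [Pe, BLPS]. Hence each vertex $x$ is the starting point of a unique infinite simple path $\gamma_x$ in $F$, called its *ray*.

The forest can be generated by Wilson's algorithm rooted at infinity ([Wi], [BLPS, Theorem 5.1]). Take the vertices in any order. From each one, run an independent simple random walk until it hits the part already built, possibly forever, and add its loop-erasure.

Let $T$ be the vertex set of the tree containing $o$, and put $\gamma:=\gamma_o$ and $V_R:=|T\cap Q_R|$. For $x\in T$, let $\xi(x)$ be the first vertex of $\gamma_x$ that lies on $\gamma$. The set $\xi^{-1}(v)$ is the *bush* at $v\in\gamma$. Starting Wilson's algorithm from $o$ and then from $x$ gives

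$$
\mathbb P\big(x\in T,\ \xi(x)=v\big)\le G(o,v)G(x,v).\tag{2.1}
$$

Let $\mathcal F_r$ be the $\sigma$-field generated by the rays $\gamma_y$, $y\in Q_r$, and let $\Gamma_r$ be their union. The sets $T\cap Q_r$ and $T\cap\Gamma_r$ are $\mathcal F_r$-measurable.

Let $H$ be the subgraph of $\mathbb Z^d$ induced by $T$, with degrees $\pi(x)\in[1,2d]$. Let $(X_n)$ be simple random walk on $H$, with quenched expectation $E_x$ and transition probabilities $p_n(x,y)$. Put $p_n:=p_n(o,o)$. Since $H$ is bipartite, $p_n=0$ for odd $n$.

An event for a random vertex set is *increasing* if it is preserved when vertices are added, and *decreasing* if its complement is increasing. The random set is *positively associated* if any two increasing events that depend on finitely many vertices are nonnegatively correlated. In that case

$$
\mathbb P(E_1\cap\dots\cap E_k)\ge\mathbb P(E_1)\cdots\mathbb P(E_k)\tag{2.2}
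$$

whenever the events $E_i$ depend on finitely many vertices and are all increasing or all decreasing.

### 2.2. Main results

**Theorem 2.1.** *Let $d\ge7$ and $\theta:=1/(11d(d+1))$. Almost surely,*

$$
\limsup_{n\to\infty}\frac{p_{2n}}{a(n)(\log\log n)^{\theta}}=\infty\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{p_{2n}}{a(n)(\log\log n)^{-\theta}}=0 .
$$

**Corollary 2.2.** *Let $d\ge7$.*

*(i) Almost surely, the set of limit points of $p_{2n}/a(n)$ is $[0,\infty]$.*

*(ii) For every deterministic positive sequence $(c_n)$, the event $\{0<\liminf p_{2n}/c_n\le\limsup p_{2n}/c_n<\infty\}$ has probability zero.*

**Remark 2.3.** We do not claim that $\theta$ is optimal, and we do not treat downward fluctuations for $d=5,6$. For $d\ge9$, however, a power of $\log\log n$ is the correct scale for the upward fluctuations.

Indeed, let $B_m$ be the ball of radius $m$ about $o$ in the metric of $F$. By [BJ, Theorem 1.1], $\mathbb P(|B_m|\le m^2/\lambda)\le C\exp(-c\lambda^{1/5})$ for $\lambda\ge1$. The Borel–Cantelli lemma along dyadic $m$ gives $|B_m|\ge cm^2(\log\log m)^{-5}$ for all large $m$. Apply Lemma 6.1(iii) and (iv) with $A=B_m$, $t=n$ and $\rho=m=\lceil n^{1/3}(\log\log n)^{5/3}\rceil$. Almost surely, $p_{2n}\le Cn^{-2/3}(\log\log n)^{5/3}$ for all large $n$.

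Our second result is the correlation inequality.

**Theorem 2.4.** *(i) Let $A,B$ be disjoint nonempty sets of vertices in a finite connected graph. Choose uniformly a spanning forest in which every tree contains exactly one vertex of $A\cup B$. Then the set $\mathcal C(A,B)$ of vertices whose tree contains a vertex of $A$ is positively associated.*

*(ii) Let $d\ge5$ and $r\ge0$. Almost surely, $T$ is positively associated under $\mathbb P(\,\cdot\mid\mathcal F_r)$.*

**Remark 2.5.** Some conditioning is needed in (ii). Each neighbour of $o$ lies outside $T$ with positive probability, but they cannot all lie outside $T$.

Part (i) is an analogue for spanning forests of the conditional association inequalities for percolation clusters in [BHK]. Its proof follows the usual induction for Harris' inequality [Ha]. It also uses monotonicity in the root set, which comes from [FM] and has been applied to spanning forests in [BLPS, LMS, Hu]. We have not found Theorem 2.4 itself in the literature.

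## 3. Preliminary

We begin with known estimates. They are collected in the following form in [LLP, Section 2.2]. Part (i) comes from [BKPS, Theorems 4.2–4.3] and [BJ, Theorem 5.4], part (ii) from [BJ], and part (iii) from [Hu, Lemma 2.1, Theorems 7.1 and 7.2].

**Proposition 3.1.** *Let $R,m,\lambda\ge1$ and $0<u\le1$.*

*(i) $\mathbb E V_R^2\le CR^8$ and $\mathbb P(V_R\le uR^4)\le C\exp(-cu^{-1/3})$.*

*(ii) The probability that $\gamma$ leaves $Q_R$ within $R^2/\lambda$ steps is at most $Ce^{-c\lambda}$.*

*(iii) Condition on the rays of finitely many vertices, and let $v$ lie on one of them. Let $F_v$ be the component of $v$ after the edges of these rays are deleted from $F$. The conditional probability that $F_v$ contains a simple path of length $m$ from $v$ is at most $C/m$. The conditional probability that $F_v\not\subset Q_R(v)$ is at most $C/R^2$.*

For $U\subset\mathbb Z^d$ and $f:\mathbb Z^d\to\mathbb R$, let $\mathcal E_U(f)$ be the sum of $(f(x)-f(y))^2$ over lattice edges $\{x,y\}\subset U$. Write $\mathcal E:=\mathcal E_T$. The resistance from $o$ to the exterior of $Q_R$ is defined by

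$$
\mathcal R_R^{-1}:=\min\{\mathcal E(f):f(o)=1,\ f=0\text{ off }Q_R\}.
$$

The minimum is attained by a function with values in $[0,1]$. Put

$$
b(R):=\begin{cases}R,&d=7,\\ R^2/\log(R+2),&d=8,\\ R^2,&d\ge9,\end{cases}\qquad \kappa:=\begin{cases}1/5,&d=7,\\1/3,&d\ge8,\end{cases}\qquad h(t):=t\,a(t).
$$

Direct substitution shows that, for large $R$,

$$
h\big(uR^4b(R)\big)\simeq u^\kappa b(R)\quad\text{uniformly for }(\log R)^{-1}\le u\le\log R.\tag{3.1}
$$

**Proposition 3.2** ([LLP, Theorem 1.2 and Section 1.2]). *For $d\ge7$ and $n\ge1$, $\mathbb E p_{2n}\le Ca(n)$. For $d\in\{7,8\}$,*

$$
\lim_{\eta\to0}\limsup_{R\to\infty}\mathbb P\big(\mathcal R_R<\eta b(R)\big)=0.\tag{3.2}
$$

By [HN, Theorem 1.1], for any automorphism-invariant Borel property of trees of $F$, almost surely all trees have it or none does. The forest is also ergodic under translations [BLPS, Section 8]. These two facts give the following zero-one law.

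**Proposition 3.3.** *If a Borel property of rooted connected graphs does not depend on the choice of root, then $(H,o)$ has this property with probability $0$ or $1$.*

For $d\ge9$, linear growth of resistance along $\gamma$ was proved in [LPS, Theorem 1.3]. We need a version for boxes. We prove it by counting edges between bushes, an approach also used in [LPS, LLP].

**Lemma 3.4.** *The estimate (3.2) also holds for $d\ge9$.*

**Proof.** Start Wilson's algorithm with a walk $S$ from $o$, so that $\gamma$ is the loop-erasure of $S$. Give $x\in T$ the label $I(x):=\min\{i:S_i=\xi(x)\}$. For $i<j$, let $C_{ij}$ be the number of edges of $H$ whose endpoints have labels $i$ and $j$.

Let $x,y$ be lattice neighbours, and continue the algorithm from $x$ and then from $y$. If $I(x)=i$ and $I(y)=j$, the first walk is stopped at $S_i$. The second is stopped at $S_j$, since hitting the branch of $x$ would give $y$ the label $i$. Given $S$, this has probability at most $G(x,S_i)G(y,S_j)$. Writing $q_m$ for the $m$-step kernel on $\mathbb Z^d$ and summing over $x,y$, we obtain

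$$
\mathbb E C_{ij}\le2d\sum_{m\ge1}m\,\mathbb E q_m(S_i,S_j)=2d\sum_{m\ge1}m\,q_{m+j-i}(o,o)\le C(j-i)^{2-d/2}.\tag{3.3}
$$

Fix a large integer $L$, and let $M:=\lfloor R^2/L\rfloor$. Call $t\in\{1,\dots,M\}$ *free* if $C_{ij}=0$ whenever $i<t\le j$ and $j-i>L$. By (3.3), a given $t$ fails to be free with probability at most $C\sum_{u>L}u^{3-d/2}\le CL^{-1/2}$.

For $x\in T$, let $\psi(x)$ be the number of free $t>I(x)$, and put $\psi=0$ off $T$. We make three observations.

First, $I(o)=0$. So Markov's inequality gives $\psi(o)\ge M/2$ with probability at least $1-CL^{-1/2}$.

Second, consider an edge with labels $i<j$. Across it, $\psi$ does not change if $j-i>L$ or $i\ge M$, and otherwise it changes by at most $L$. By (3.3), $\mathbb E\,\mathcal E(\psi)\le CL^2M$. Hence $\mathcal E(\psi)\le L^3M$ with probability at least $1-C/L$.

Third, $\psi$ is supported on the at most $M$ bushes with labels below $M$. Kolmogorov's inequality gives $\mathbb P(\max_{i<M}|S_i|>R/2)\le CM/R^2$. Given $\gamma$, the rest of $F$ is independent of $S$. Thus Proposition 3.1(iii) shows that $\psi=0$ off $Q_R$ with probability at least $1-CM/R^2\ge1-C/L$.

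Therefore $\mathcal R_R\ge\psi(o)^2/\mathcal E(\psi)\ge M/(4L^3)$ with probability at least $1-CL^{-1/2}$. Let $R\to\infty$ and then $L\to\infty$. $\square$

From now on, fix $\eta\in(0,1)$ such that

$$
\mathbb P\big(\mathcal R_R\ge\eta b(R)\big)\ge3/4\quad\text{for all large }R.\tag{3.4}
$$

For integers $R$, define the set of points that are close to $o$ in resistance:

$$
N_R:=\big\{x\in T\cap Q_R:\ (f(o)-f(x))^2\le b(R)\,\mathcal E_{T\cap Q_{R+1}}(f)\text{ for all }f\big\}.
$$

Both $\mathcal R_R$ and $N_R$ are functions of $T\cap Q_{R+1}$. Since $\mathcal E_U(f)$ increases with $U$, **the resistance $\mathcal R_R$ is decreasing in $T$, and the set $N_R$ is increasing in $T$.**

We also use the resolvent kernel

$$
g_t(x,y):=\frac1{\pi(y)}\sum_{k\ge0}(1+1/t)^{-k-1}p_k(x,y),\qquad t\ge1.
$$

Its elementary properties are given in Lemma 6.1.

**Lemma 3.5.** *There is $c_0>0$ such that $\mathbb E|N_R|\ge c_0R^4$ for all large $R$.*

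**Proof.** Let $\operatorname{Res}(x,y)$ be the supremum of $(f(x)-f(y))^2/\mathcal E(f)$ over nonzero finitely supported functions on $T$. We first prove

$$
\mathbb E\big[E_o\operatorname{Res}(o,X_n)\big]\le2\sum_{k<n}\mathbb E p_k\le Ch(n).\tag{3.5}
$$

This is a stationary version of the higher-order Foster formulas for finite networks; see [Pa].

By Lemma 6.1(i), the quantity $\operatorname{Res}_t(x,y):=g_t(x,x)+g_t(y,y)-2g_t(x,y)$ increases to $\operatorname{Res}(x,y)$ as $t\to\infty$. Translation invariance of $F$ and reversibility give

$$
\mathbb E\sum_{y\in T}\pi(o)p_n(o,y)g_t(y,y)=\mathbb E\sum_{y\in T}\pi(y)p_n(y,o)g_t(o,o)=\mathbb E\big[\pi(o)g_t(o,o)\big]<\infty.
$$

With $z:=(1+1/t)^{-1}$, it follows that

$$
\mathbb E\big[\pi(o)E_o\operatorname{Res}_t(o,X_n)\big]=2\,\mathbb E\sum_{k\ge0}z^{k+1}(p_k-p_{k+n})\le2\sum_{k<n}\mathbb E p_k.
$$

Letting $t\to\infty$ and using Proposition 3.2, we get (3.5).

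Write $b=b(R)$ and take $n:=\lfloor\varepsilon R^4b\rfloor$. By (3.1), we can fix $\varepsilon=\varepsilon(d)>0$ so that the right side of (3.5) is at most $\eta b/8$ for large $R$. For this choice, $a(n)\le CR^{-4}$. By (3.4) and Markov's inequality, with probability at least $1/2$ under the joint law of the forest and the walk,

$$
\mathcal R_R\ge\eta b\qquad\text{and}\qquad\operatorname{Res}(o,X_n)\le\eta b/2.\tag{3.6}
$$

We claim that (3.6) implies $x:=X_n\in N_R$. This is clear if $x=o$, so suppose $x\ne o$. Let $\phi$, with $0\le\phi\le1$, be the minimizer in the definition of $\mathcal R_R$. If $x\notin Q_R$, then $\operatorname{Res}(o,x)\ge1/\mathcal E(\phi)=\mathcal R_R$, contrary to (3.6). So $x\in Q_R$.

Now let $f(o)=1$, $f(x)=0$ and $0\le f\le1$. The function $\min(f,\phi)$ equals $1$ at $o$, and it vanishes at $x$ and off $Q_R$. Hence

$$
\frac2{\eta b}\le\mathcal E(\min(f,\phi))\le\mathcal E_{T\cap Q_{R+1}}(f)+\frac1{\eta b}.
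$$

Thus $\mathcal E_{T\cap Q_{R+1}}(f)\ge1/b$. An arbitrary $f$ with $f(o)\ne f(x)$ reduces to this case by an affine change and truncation. This proves the claim.

Finally, $\sum_xp_n(o,x)^2/\pi(x)=p_{2n}/\pi(o)$. Two applications of the Cauchy–Schwarz inequality give

$$
\frac12\le\mathbb E\sum_{x\in N_R}p_n(o,x)\le\big(2d\,\mathbb E|N_R|\big)^{1/2}\big(\mathbb E p_{2n}\big)^{1/2}.
$$

Since $\mathbb E p_{2n}\le CR^{-4}$, the lemma follows. $\square$

## 4. Proof of Theorem 2.4

Write $\preceq$ for stochastic domination with respect to inclusion.

**Lemma 4.1.** *In the setting of Theorem 2.4(i), suppose that $A\subset A'$ and $A'\cap B=\emptyset$. Then $\mathcal C(A,B)\preceq\mathcal C(A',B)$. Similarly, if $B\subset B'$ and $A\cap B'=\emptyset$, then $\mathcal C(A,B')\preceq\mathcal C(A,B)$.*

**Proof.** For a nonempty vertex set $W$, let $\mathfrak F_W$ be the edge set of the uniform spanning forest with root set $W$. It is the uniform spanning tree of the graph in which $W$ is identified to one vertex.

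Let $v\notin W$, and add a new edge $e$ from $v$ to the identified vertex. The uniform spanning tree of the enlarged graph, conditioned not to contain $e$, is $\mathfrak F_W$. Conditioned to contain $e$, its other edges form $\mathfrak F_{W\cup\{v\}}$. By the Feder–Mihail theorem ([FM], [LP, Theorem 4.6]), the presence of $e$ is nonpositively correlated with every increasing event of the other edges. Hence $\mathfrak F_{W\cup\{v\}}\preceq\mathfrak F_W$.

By iteration and Strassen's theorem, there is a coupling with $\mathfrak F_{A'\cup B}\subset\mathfrak F_{A\cup B}$. If $x\notin\mathcal C(A',B)$, a path in the smaller forest joins $x$ to $B$. This path also lies in the larger forest, where each tree has only one root. So $x\notin\mathcal C(A,B)$.

This proves the first assertion. The second follows by exchanging $A$ and $B$ and taking complements. $\square$

**Proof of Theorem 2.4.** (i) We use induction on the number of vertices outside $A\cup B$. If there are none, $\mathcal C:=\mathcal C(A,B)$ is deterministic.

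Otherwise choose such a vertex, and let $\omega$ be the forest path from it to its root. Given $\omega$, the remaining edges form a uniform forest with root set $A\cup B\cup\omega$. So the conditional law of $\mathcal C$ is that of $\mathcal C(A\cup\omega,B)$ if $\omega$ ends in $A$, and that of $\mathcal C(A,B\cup\omega)$ if $\omega$ ends in $B$.

Let $f_1,f_2$ be indicators of increasing events for $\mathcal C$. The induction hypothesis gives $\operatorname{Cov}(f_1,f_2\mid\omega)\ge0$. By Lemma 4.1, the two differences $\mathbb E[f_i\mid\omega]-\mathbb Ef_i$ are both nonnegative if $\omega$ ends in $A$, and both nonpositive otherwise. Therefore

$$
\operatorname{Cov}(f_1,f_2)=\mathbb E\operatorname{Cov}(f_1,f_2\mid\omega)+\mathbb E\prod_{i=1}^2\big(\mathbb E[f_i\mid\omega]-\mathbb Ef_i\big)\ge0.
$$

(ii) Condition on $\mathcal F_r$, and put $A:=\Gamma_r\cap T$ and $B:=\Gamma_r\setminus T$. The rest of $F$ is obtained by continuing Wilson's algorithm. A vertex belongs to $T$ exactly when its ray meets $A$.

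Identify the complement of $Q_n$ to one vertex $\partial$. In the resulting finite graph, let

$$
\mathcal C_n:=\mathcal C\big(A\cap Q_n,\ (B\cap Q_n)\cup\{\partial\}\big).
$$

By (i), it suffices to show that the finite-dimensional distributions of $\mathcal C_n$ converge to those of $T$.

Fix $x_1,\dots,x_k$, and run both algorithms from these vertices using the same independent walks $S^1,\dots,S^k$. Denote the resulting branches by $\omega_j$ in $\mathbb Z^d$ and by $\omega_j^n$ in the finite graph. Since $d\ge5$, the set $K$ of vertices visited by at least two of the walks is almost surely finite.

We show by induction on $j$ that, for each finite set $\Lambda$ and all large $n$,

$$
\omega_j^n\cap\Lambda=\omega_j\cap\Lambda\qquad\text{and}\qquad\mathbf 1\{x_j\in\mathcal C_n\}=\mathbf 1\{x_j\in T\}.
$$

Let $t_j\le\infty$ be the time at which $S^j$ is stopped in $\mathbb Z^d$. In either algorithm, $S^j$ can meet earlier branches only in $K$, where these branches agree for large $n$. So in the finite algorithm, $S^j$ is stopped at the earlier of $t_j$ and its exit time from $Q_n$.

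If $t_j<\infty$, then $\omega_j^n=\omega_j$ for large $n$. The common endpoint lies on $\Gamma_r$ or on the same earlier branch, so the two indicators agree.

If $t_j=\infty$, then $x_j\notin T$, and $\omega_j^n$ ends at $\partial$ for large $n$. By transience, the loop-erasures of the stopped walk and of the whole walk agree on $\Lambda$ for large $n$. This completes the induction. $\square$

## 5. Proof of Theorem 2.1

We shall produce an atypical volume at scale $R$, conditionally on the information $\mathcal F_r$ from a smaller scale. Throughout this section, $r$ and $R$ are integers and

$$
r\ge r_0,\qquad R\ge r(\log r)^d,\qquad(\log r)^{-1}\le\delta\le\delta_0,\qquad\alpha:=\delta^{1/d}.\tag{5.1}
$$

Here $r_0$ is large and $\delta_0$ is small, both depending only on $d$.

The first lemma shows that few points of $T\cap Q_R$ are attached through the exposed rays other than $\gamma$. Let $T^*$ be the set of $x\in T$ whose ray first meets $\Gamma_r$ at a vertex outside $\gamma$.

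**Lemma 5.1.** *We have $\mathbb E|T^*\cap Q_R|\le CR^4/\log r$.*

**Proof.** Put $\ell:=\sqrt{rR}$, $\hat r:=r\log r$ and $m:=r^2$. By (5.1), $\ell\ge r(\log r)^{d/2}\ge4\hat r$.

Let $\Omega_1$ be the event that $|\xi(y)|>\ell$ for some $y\in T\cap Q_r$. Every $x\in T^*$ satisfies $\xi(x)=\xi(y)$ for some $y\in T\cap Q_r$. Thus (2.1) and Proposition 3.1(i) give

$$
\mathbb E|T^*\cap Q_R|\le\sum_{v\in Q_\ell}\sum_{x\in Q_R}G(o,v)G(x,v)+\mathbb E[V_R;\Omega_1]\le C\ell^2R^2+CR^4\,\mathbb P(\Omega_1)^{1/2}.
$$

Since $\ell^2R^2=rR^3\le R^4/\log r$, it remains to prove $\mathbb P(\Omega_1)\le C(\log r)^{-2}$.

Let $\Omega_2$ be the event that, for some $y\in Q_r$, the ray $\gamma_y$ leaves $Q_{\hat r}(y)$ within $2m$ steps. By Proposition 3.1(ii),

$$
\mathbb P(\Omega_2)\le Cr^d\exp(-c(\log r)^2)\le C(\log r)^{-2}.
$$

On $\Omega_1\setminus\Omega_2$, choose $y$ as in the definition of $\Omega_1$. The first $2m$ steps of $\gamma_y$ stay in $Q_{2\hat r}$, so they precede $\xi(y)$. Each of the $m$ vertices $z$ visited at steps $m+1,\dots,2m$ therefore lies in $Q_{2\hat r}$ and has the following two properties:

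(a) $z\in T\setminus\gamma$ and $|\xi(z)|>\ell$;

(b) after the edges of $\gamma$ and $\gamma_z$ are deleted from $F$, there remains a simple path of length $m$ from $z$.

Fix $z\in Q_{2\hat r}$. Property (a) is determined by $\gamma$ and $\gamma_z$. By (2.1), it has probability at most $C\sum_{|v|>\ell}|v|^{4-2d}\le C\ell^{4-d}$. Given these two rays, (b) has probability at most $C/m$ by Proposition 3.1(iii). Markov's inequality now gives

$$
\mathbb P(\Omega_1\setminus\Omega_2)\le\frac{C\hat r^d\ell^{4-d}}{m^2}=C(\log r)^d\Big(\frac r\ell\Big)^{d-4}\le C(\log r)^{-d/2},
$$

where we used $d-4\ge3$. $\square$

**Lemma 5.2.** *For every $\mathcal F_r$-measurable random set $D\subset Q_R$,*

$$
\mathbb E|T\cap D|\le CR^2(\mathbb E|D|)^{2/d}+CR^4/\log r.
$$

**Proof.** By Wilson's algorithm, $\mathbb P(x\in T\setminus T^*\mid\mathcal F_r)\le\sum_{v\in\gamma}G(x,v)$. Put $w(v):=\min\{1,(R/|v|)^{d-2}\}$, with $w(o)=1$. Then

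$$
\sum_{x\in D}G(x,v)\le C|D|^{2/d}w(v).
$$

For $|v|\le2R$, this follows by replacing $D$ with a ball of comparable volume centred at $v$. For $|v|>2R$, use $G(x,v)\le C|v|^{2-d}$ and $|D|^{1-2/d}\le CR^{d-2}$.

Let $W:=\sum_{v\in\gamma}w(v)$. The ray $\gamma$ is the loop-erasure of a simple random walk $S$, so $W\le\sum_jw(S_j)$. Splitting the sum at $|v-x|=R$ and applying the Cauchy–Schwarz inequality to the outer part, we have

$$
\sup_x\sum_vG(x,v)w(v)\le CR^2+CR^{d-2}\sum_v(R+|v|)^{4-2d}\le CR^2.
$$

The Markov property of $S$ then gives $\mathbb EW^2\le CR^4$. Since $4/d\le1$, the Cauchy–Schwarz and Jensen inequalities yield

$$
\mathbb E|(T\setminus T^*)\cap D|\le C\,\mathbb E\big[W|D|^{2/d}\big]\le CR^2(\mathbb E|D|)^{2/d}.
$$

Adding the bound of Lemma 5.1 finishes the proof. $\square$

Let $s:=\lfloor\delta R\rfloor\ge1$. Partition $Q_R$ by a grid of cubes with $s$ vertices on each side. The parts are called *cells*, and their number is $J\le C\delta^{-d}$. For a cell $B$, put

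$$
Z_B:=|T\cap B|,\qquad m_B:=\min\{j\in\mathbb Z_{\ge0}:\ \mathbb P(Z_B>j\mid\mathcal F_r)\le\alpha\}.
$$

The next lemma says that the sum of these conditional quantiles is much smaller than the typical total volume $R^4$. The reason is that most of the expected volume comes from cells that are rarely heavily occupied.

**Lemma 5.3.** *We have $\mathbb E\sum_Bm_B\le C\alpha R^4$.*

**Proof.** Let $B^*:=\bigcup_{x\in B}Q_s(x)\subset Q_{2R}$. Each vertex lies in at most $3^d$ of these sets. Put $L_B:=\{|T\cap B^*|\le\delta s^4\}$, and call $B$ *crowded* if $\mathbb P(L_B^c\mid\mathcal F_r)>\alpha/2$.

By minimality, $\mathbb P(Z_B\ge m_B\mid\mathcal F_r)>\alpha$. Hence $m_B\le\alpha^{-1}\mathbb E[Z_B\mid\mathcal F_r]$ for every cell. If $B$ is not crowded, we also have $m_B\le2\alpha^{-1}\mathbb E[Z_B\mathbf 1_{L_B}\mid\mathcal F_r]$. Let $D$ be the union of the crowded cells, which is $\mathcal F_r$-measurable. Then

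$$
\alpha\,\mathbb E\sum_Bm_B\le2\sum_B\mathbb E[Z_B;L_B]+\mathbb E|T\cap D|.\tag{5.2}
$$

On $L_B$, every $x\in T\cap B$ satisfies $|T\cap Q_s(x)|\le\delta s^4$. Translating by $-x$ and using Proposition 3.1(i), we get

$$
\sum_B\mathbb E[Z_B;L_B]\le\sum_{x\in Q_R}\mathbb P\big(-x\in T,\ V_s\le\delta s^4\big)=\mathbb E[V_R;V_s\le\delta s^4]\le C\delta R^4.
$$

Next, two applications of Markov's inequality give

$$
\mathbb E|D|\le s^d\,\frac2\alpha\sum_B\mathbb P(L_B^c)\le s^d\,\frac2\alpha\,\frac{3^d\,\mathbb EV_{2R}}{\delta s^4}\le C\alpha^{-1}\delta^{d-5}R^d\le C\delta R^d.
$$

The last step uses $d\ge7$ and $\alpha\ge\delta$.

Lemma 5.2 and (5.1) now give $\mathbb E|T\cap D|\le C\alpha^2R^4$. Since $\delta\le\alpha^2$, the right side of (5.2) is at most $C\alpha^2R^4$. $\square$

With $\eta$ from (3.4) and $c_0$ from Lemma 3.5, define

$$
E^+(R,\delta):=\big\{\mathcal R_R\ge\eta b(R),\ V_R\le\alpha^{1/2}R^4\big\},\qquad E^-(R,\delta):=\big\{|N_R|\ge c_0R^4/(4\alpha)\big\}.
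$$

Both events belong to $\mathcal F_{R+1}$.

**Proposition 5.4.** *Under (5.1), there are events $\Xi^\pm\in\mathcal F_r$ with $\mathbb P(\Xi^\pm)\ge c$ such that*

$$
\mathbb P\big(E^\pm(R,\delta)\mid\mathcal F_r\big)\ge\exp(-\delta^{-d-1})\quad\text{on }\Xi^\pm.
$$

**Proof.** *The event $E^+$.* Let $\Xi^+$ be the event that

$$
\mathbb P\big(\mathcal R_R\ge\eta b(R)\mid\mathcal F_r\big)\ge1/4\qquad\text{and}\qquad\sum_Bm_B\le\alpha^{1/2}R^4.
$$

By (3.4), the first condition has probability at least $1/2$. By Lemma 5.3, the second fails with probability at most $C\alpha^{1/2}$. So $\mathbb P(\Xi^+)\ge1/4$ when $\delta_0$ is small.

Given $\mathcal F_r$, the thresholds $m_B$ are fixed. The events $\{\mathcal R_R\ge\eta b(R)\}$ and $\{Z_B\le m_B\}$ are decreasing, and on $\Xi^+$ their intersection is contained in $E^+$. By Theorem 2.4(ii) and (2.2), on $\Xi^+$ we have

$$
\mathbb P(E^+\mid\mathcal F_r)\ge\tfrac14(1-\alpha)^J\ge\exp(-\delta^{-d-1}).
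$$

*The event $E^-$.* Put $Y_B:=|N_R\cap B|\le Z_B$ and $q:=\delta^{2d+2}$, and define

$$
t_B:=\min\{j\in\mathbb Z_{\ge0}:\ \mathbb P(Y_B>j\mid\mathcal F_r)\le q\}.
$$

By minimality, $\mathbb P(Y_B\ge t_B\mid\mathcal F_r)>q$. We also have the pointwise inequality

$$
Y_B\le m_B+t_B\mathbf 1\{Z_B>m_B\}+V_R\mathbf 1\{Y_B>t_B\}.
$$

Take conditional expectations, apply the Cauchy–Schwarz inequality to the last term, and sum over $B$. This gives

$$
U:=\mathbb E\big[|N_R|\mid\mathcal F_r\big]\le\alpha\sum_Bt_B+\Delta,\qquad\Delta:=\sum_Bm_B+Jq^{1/2}\,\mathbb E[V_R^2\mid\mathcal F_r]^{1/2}.
$$

Since $Jq^{1/2}\le C\delta$, Lemma 5.3 and Proposition 3.1(i) imply $\mathbb E\Delta\le C\alpha R^4$.

Lemma 3.5 gives $\mathbb EU\ge c_0R^4$, while $\mathbb EU^2\le\mathbb EV_R^2\le CR^8$. By the Paley–Zygmund inequality, $\mathbb P(U\ge c_0R^4/2)\ge2c_1$ for some $c_1=c_1(d)>0$. When $\delta_0$ is small, $\mathbb P(\Delta>c_0R^4/4)\le c_1$. Therefore

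$$
\Xi^-:=\Big\{\sum_Bt_B\ge c_0R^4/(4\alpha)\Big\}
$$

has probability at least $c_1$.

The events $\{Y_B\ge t_B\}$ are increasing, and on $\Xi^-$ their intersection is contained in $E^-$. By Theorem 2.4(ii), on $\Xi^-$ we have

$$
\mathbb P(E^-\mid\mathcal F_r)\ge q^J\ge\exp\big(-C\delta^{-d}\log(1/\delta)\big)\ge\exp(-\delta^{-d-1}).\qquad\square
$$

**Proof of Theorem 2.1.** Set

$$
R_k:=\lceil e^{k^2}\rceil,\qquad r_k:=R_{k-1}+1,\qquad\delta_k:=(\log k)^{-1/(d+1)},\qquad\alpha_k:=\delta_k^{1/d}.
$$

For large $k$, the triple $(r_k,R_k,\delta_k)$ satisfies (5.1), and $\exp(-\delta_k^{-d-1})=1/k$. The events $E_k^\pm:=E^\pm(R_k,\delta_k)$ belong to $\mathcal F_{r_{k+1}}$. By Proposition 5.4 and Lemma 6.2,

$$
\mathbb P(E_k^+\text{ infinitely often})>0\qquad\text{and}\qquad\mathbb P(E_k^-\text{ infinitely often})>0.\tag{5.3}
$$

Suppose that $E_k^+$ occurs, and take $t:=\alpha_k^{1/2}R_k^4b(R_k)$. Use the minimizer for $\mathcal R_{R_k}$ as a test function in Lemma 6.1(i). This gives

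$$
\frac1{g_t(o,o)}\le\frac1{\mathcal R_{R_k}}+\frac{2dV_{R_k}}t\le\frac C{b(R_k)}.
$$

By (3.1), $g_t(o,o)\ge c\,\alpha_k^{-\kappa/2}h(t)$.

Suppose instead that $E_k^-$ occurs, and take $t:=\alpha_k^{-1}R_k^4b(R_k)$. Lemma 6.1(iii), with $A=N_{R_k}$ and $\rho=b(R_k)$, gives $g_t(o,o)\le Cb(R_k)$. By (3.1), $g_t(o,o)\le C\alpha_k^\kappa h(t)$.

In both cases $\log\log t\simeq\log k$, and hence $\alpha_k\simeq(\log\log t)^{-1/(d(d+1))}$. Since $\kappa/2\ge1/10>1/11$, (5.3) shows that each of the events

$$
\Big\{\limsup_{t\to\infty}\frac{g_t(o,o)}{h(t)(\log\log t)^\theta}=\infty\Big\},\qquad\Big\{\liminf_{t\to\infty}\frac{g_t(o,o)}{h(t)(\log\log t)^{-\theta}}=0\Big\}\tag{5.4}
$$

has positive probability. Both denominators tend to infinity. So by Lemma 6.1(ii), neither property changes when $o$ is replaced by another vertex of $H$. Proposition 3.3 shows that both events have probability one.

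It remains to pass from $g_t$ to $p_{2n}$. The sequence $a(n)(\log\log n)^\theta$ is regularly varying with index in $(-1,0)$. If $p_{2n}=O(a(n)(\log\log n)^\theta)$, then

$$
g_t(o,o)\le\sum_{n\ge0}(1+1/t)^{-2n}p_{2n}=O\big(h(t)(\log\log t)^\theta\big).
$$

This is impossible on the first event in (5.4), which proves the first assertion.

For the second assertion, Lemma 6.1(iv) gives $p_{2n}/a(n)\le Cg_t(o,o)/h(t)$ with $n=\lfloor t\rfloor$. The conclusion follows from the second event in (5.4). $\square$

**Proof of Corollary 2.2.** (i) By the spectral theorem, $p_{2n}$ is non-increasing and log-convex. So $p_{2n+2}/p_{2n}$ increases to a limit that is at most one. The limit equals one, since Theorem 2.1 rules out exponential decay. Thus the successive differences of $\log(p_{2n}/a(n))$ tend to zero. This sequence is unbounded in both directions, so every point of $[-\infty,\infty]$ is a limit point.

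(ii) Suppose that the event has positive probability. Then there are deterministic $K,n_0$ and an event of probability $\varepsilon>0$ on which $K^{-1}c_n\le p_{2n}\le Kc_n$ for all $n\ge n_0$. Applying (1.2) with $\varepsilon/2$ shows that $c_n/a(n)$ is bounded away from zero and infinity. This contradicts Theorem 2.1. $\square$

## 6. Appendix

We record two standard facts in the form used above. In the first, $H$ may be any infinite connected graph with degrees at most $2d$, and $\|f\|^2:=\sum_xf(x)^2\pi(x)$.

**Lemma 6.1.** *Let $t\ge1$.*

*(i) With suprema over nonzero finitely supported functions,*

$$
g_t(x,x)=\sup_f\frac{f(x)^2}{\mathcal E(f)+\|f\|^2/t},\qquad g_t(x,x)+g_t(y,y)-2g_t(x,y)=\sup_f\frac{(f(x)-f(y))^2}{\mathcal E(f)+\|f\|^2/t}.
$$

*(ii) If $x$ and $y$ are adjacent, then $g_t(x,x)\le2g_t(y,y)+2$.*

*(iii) Let $A$ be a nonempty finite set such that $(f(o)-f(x))^2\le\rho\,\mathcal E(f)$ for all $x\in A$ and all finitely supported $f$. Then $g_t(o,o)\le4\max\{\rho,t/|A|\}$.*

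*(iv) If $n=\lfloor t\rfloor$, then $p_{2n}\le2de^3g_t(o,o)/t$.*

**Proof.** Let $P$ be the transition operator. Then $g_t$ is the kernel of $(t^{-1}+I-P)^{-1}$ with respect to $\pi$. Hence it is the reproducing kernel of $\ell^2(\pi)$ equipped with the squared norm $\mathcal E(f)+\|f\|^2/t$. Finitely supported functions are dense in this space, which gives (i).

Part (ii) follows from (i) and the inequality $f(x)^2\le2f(y)^2+2\mathcal E(f)$.

For (iii), let $f(o)=1$. Either $\mathcal E(f)\ge1/(4\rho)$, or $f\ge1/2$ on $A$ and $\|f\|^2\ge|A|/4$. Now apply (i).

For (iv), $p_{2j}$ is non-increasing in $j$, so

$$
\pi(o)g_t(o,o)\ge\sum_{j=0}^n(1+1/t)^{-2j-1}p_{2j}\ge e^{-3}t\,p_{2n}.\qquad\square
$$

**Lemma 6.2.** *Let $(\mathcal G_k)_{k\ge k_0}$ be a filtration, with $E_k\in\mathcal G_{k+1}$ and $\Xi_k\in\mathcal G_k$. Suppose that $\inf_k\mathbb P(\Xi_k)>0$ and $\mathbb P(E_k\mid\mathcal G_k)\ge k^{-1}\mathbf 1_{\Xi_k}$. Then $E_k$ occurs infinitely often with positive probability.*

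**Proof.** The ratios

$$
\Big(\sum_{k=k_0}^Kk^{-1}\mathbf 1_{\Xi_k}\Big)\Big/\Big(\sum_{k=k_0}^Kk^{-1}\Big)
$$

lie in $[0,1]$, and their expectations are bounded away from zero. By bounded convergence, they cannot tend to zero almost surely. Hence $\sum_kk^{-1}\mathbf 1_{\Xi_k}=\infty$ with positive probability. On this event $\sum_k\mathbb P(E_k\mid\mathcal G_k)=\infty$, and Lévy's conditional Borel–Cantelli lemma gives the result. $\square$
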